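# Online Reinforcement Learning with Only Realisability under Pushforward Coverability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online reinforcement learning when the only assumption on the function class $\mathcal F$ is that it contains the optimal value function. We show that pushforward coverability makes this problem tractable, with no simulator, Bellman completeness or density-ratio model. For coefficient $C$, horizon $H$ and $A$ actions, expected suboptimality $\varepsilon$ is attained in $O(CAH^4\log|\mathcal F|/\varepsilon^2)$ episodes. A lower bound shows that the joint dependence on $C$, $A$, $\log|\mathcal F|$ and $\varepsilon$ is optimal. The same results hold with $C$ equal to the rank of the transitions, where earlier bounds are quadratic in the rank. Approximation errors are not amplified by $C$. The algorithm replaces unobservable Bellman residuals by comparisons between candidates, made on a sample and transferred to the unknown state distribution by clipping. We also prove that ordinary coverability of the greedy policies is not sufficient.

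**Keywords:** Coverability, Low-Rank MDPs, Reinforcement Learning.

## 1 Introduction

When a Markov decision process (MDP) has too many states to visit, a learner must generalise by using a class of candidate value functions. The weakest natural assumption on this class is realisability, which says that it contains the optimal value function. It is hard to make use of this assumption. The quality of a candidate is measured by its Bellman residual, which is a conditional expectation. The size of the residual cannot be estimated when no state is seen twice. Most of the theory therefore assumes more about the class, such as closure under the Bellman operator, which is known as completeness.

In the offline setting, Xie and Jiang [23] showed that realisability suffices if all transition distributions are dominated by a multiple of the data distribution. The online counterpart of this condition is pushforward coverability. It only asks that some dominating distribution exists. The learner neither knows this distribution nor can sample from it. Xie, Foster, Bai, Jiang and Kakade [22] asked which offline conditions, including the pushforward condition, can be adapted to online exploration. The subsequent guarantees under pushforward coverability need a simulator or additional function classes [2, 3, 18]. We show that none of these is needed, and we find the optimal number of episodes up to factors depending on the horizon.

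Our approach loosely resembles the treatment of the Goldenshluger–Lepski method [11] by Page and Grünewälder [20]. The method replaces an unknown bias by comparisons between candidates, from which a majorant of the fluctuations is subtracted, and then adds an inflated variance term. In [20], the norm needed for the comparisons depends on an unknown design distribution. The solution is to use constrained least-squares estimators, compare them on the sample, and pass to the true distribution by clipping.

In our setting, the Bellman residual is the analogue of the bias. At each state, a constrained least-squares problem gives weight to those candidates which survive a comparison with the others. The majorants for these comparisons are computed from a sample, and are chosen so that no candidate has large average weight. The weights then serve two purposes: they choose the action, and they are the test functions for the residuals. After a transition we clip the average weights. Pushforward coverability then bounds the variance term at the next step by $2C$, however large it was before. Hence, errors add over the horizon instead of multiplying. Our rule differs from that of [20] in using averages in place of suprema and exponential weights in place of a minimiser.

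The main results are Theorem 3 and Corollary 4. Under realisability, expected suboptimality $\varepsilon$ is attained using at most
$$289\,CAH^4\log|\mathcal F|/\varepsilon^2$$
episodes. Here, $C$ can be either the pushforward coverability coefficient or the rank of the transitions. If the class only approximates the optimal value function to within $\varepsilon_{\mathcal F}$, the additional loss is at most $7H\varepsilon_{\mathcal F}$. Theorem 6 shows that order $CA\log|\mathcal F|/\varepsilon^2$ episodes are necessary. Theorem 7 shows that $\exp(\Omega(H^{1/2}))$ episodes can be necessary if we only assume ordinary coverability of the greedy policies.

### 1.1 Literature Review

The closest guarantee under realisability alone is for the OLIVE algorithm of Jiang et al. [14]. For transitions of rank $d$, it uses $\tilde O(d^2AH^3\log|\mathcal F|/\varepsilon^2)$ episodes at constant confidence, and it multiplies approximation errors by order $Hd^{1/2}$. We remove a factor $d$ from the first bound and the factor $d^{1/2}$ from the second, at the cost of one factor $H$ in the first. The extensions in [9, 15] allow infinite rank through an effective dimension, which in general grows as $\varepsilon$ decreases. Pushforward coverability puts no bound on the rank.

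Coverability is introduced in [22], where it is combined with completeness. Under pushforward coverability, Amortila, Foster and Krishnamurthy [3] explore using an additional class of weight functions. Amortila et al. [2] use classes of latent models and decoders. Mhammedi, Foster and Rakhlin [18] need only realisability assumptions, but they use a simulator which can return to visited states. Some information about values is essential. Li [16] shows that a realisable policy class leads to complexity $\exp(\Theta(H^{1/2}))$ under the pushforward condition, even when the learner can reset to the dominating distribution.

Pairwise comparisons of value functions are used offline in [17, 21, 23], where the data distribution is given. The offline lower bounds of Foster et al. [10] and Jia et al. [13] hide part of the dynamics in a very large state space. We borrow this device for Theorem 7. For contextual bandits, lower bounds involving $A\log|\mathcal F|$ appear in [1].

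Several of our tools are standard. The weights solve a form of quadratically regularised optimal transport [6], and the majorants are updated by the drift-plus-penalty method [19]. Exponential weights with importance sampling and a variance bonus come from [4, 5]. The second-order correction follows [7], and the optimistic term follows [8, 24]. Theorem 6 uses the truncated second-moment method (see [12]).

## 2 Problem Definition

Let $H\ge2$ and let $\mathcal A$ be a set of $A\ge2$ actions. The states lie in disjoint finite layers $S_1,\dots,S_{H+1}$, whose sizes do not appear in our bounds. Each episode starts at the only state $s_1$ of $S_1$. A random initial state can be included by adding a layer. A pair $x=(s,a)\in S_h\times\mathcal A$ produces a random reward and a next state in $S_{h+1}$ with distribution $P(\cdot\mid x)$. We assume

**(R)** The rewards are non-negative and their sum over an episode is at most 1.

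Let $J(\pi)$ be the expected total reward of a policy $\pi$, let $J^*$ be its maximum and let $Q^*$ be the optimal action-value function. The learner does not know the transitions or the rewards. It runs $n$ episodes, one after another, and then returns a policy.

For a distribution $\nu$ on $S_h\times\mathcal A$, write $\nu P$ for the distribution of the next state. With $0/0=0$, our structural assumption is

**(C)** For all $h\le H$ and all $\nu$, we have $\displaystyle\sum_{x,s'}\frac{\nu(x)P(s'\mid x)^2}{\nu P(s')}\le C$.

The sum is one plus the $\chi^2$-information between $x$ and $s'$, so $C\ge1$. The pushforward coverability coefficient is
$$C_{\rm push}=\max_h\sum_{s'\in S_{h+1}}\ \max_{x\in S_h\times\mathcal A}P(s'\mid x).$$
It is the smallest constant for which all transitions into each layer are bounded by that constant times a single distribution.

**Lemma 1.** *Assumption (C) holds with $C=C_{\rm push}$. It also holds with $C=d$ if the transition matrix of every layer has rank at most $d$.*

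We allow candidates which specify less than an action-value function.

**(F)** The class $\mathcal F$ is finite or countable. Each $f\in\mathcal F$ consists of a deterministic policy $\pi_f$ and a function $V_f$ from the states to $[0,1]$ which vanishes on $S_{H+1}$. We are given numbers $L_f\ge0$ with $\sum_fe^{-L_f}=1$.

An action-value function $f$ with values in $[0,1]$ defines such a candidate through $V_f(s)=\max_af(s,a)$ and its greedy policy. Ties are broken in a fixed order of the actions. The Bellman residual of a candidate and its total size are
$$\rho_f(s)=V_f(s)-\mathbb E\big(r+V_f(s')\mid s,\pi_f(s)\big),\qquad \zeta_f=\sum_{h=1}^H\max_{s\in S_h}|\rho_f(s)|\le2H.$$
If $f$ consists of an optimal policy and its value function, then $\zeta_f=0$ and $V_f(s_1)=J^*$.

## 3 Exploration for a Fixed Distribution over Candidates

We first fix a distribution $p$ on $\mathcal F$ with full support, and describe one round of the algorithm. For bounded vectors indexed by $\mathcal F$, let
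$$\langle y,z\rangle=\sum_fp(f)y_fz_f,\qquad \|y\|^2=\langle y,y\rangle.$$
Inequalities, squares and positive parts of vectors are taken coordinatewise. Scalars are identified with constant vectors. We write $v(s)=(V_f(s))_f$ and $\rho(s)=(\rho_f(s))_f$. For an integer $B\ge1$, let
$$\alpha=\frac{2H}{B},\qquad\theta=\frac1{8AH},\qquad M_h=1+\frac{h-1}{H}.$$

Let $\mathcal W=\{w\ge0:\langle w,1\rangle\le1\}$. Given a vector of majorants $\lambda\ge0$, we define
$$w(s,\lambda)=\operatorname*{arg\,max}_{w\in\mathcal W}\big(\langle w,v(s)-\lambda\rangle-\alpha\|w\|^2\big).\tag{1}$$
This is the least-squares approximation of $(v(s)-\lambda)/(2\alpha)$ constrained to lie in $\mathcal W$. The formula in Lemma 8 shows that $f$ has positive weight exactly when $V_f(s)>\lambda_f$ and
$$\sum_gp(g)\big(V_g(s)-V_f(s)-(\lambda_g-\lambda_f)\big)_+<2\alpha.$$
This is an averaged form of Lepski's acceptance rule.

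A round builds a Markov policy $\hat\pi$ in stages $h=1,\dots,H$. At the start of stage $h$, the policy is defined on the earlier layers. It therefore determines a distribution $\mu_h$ on $S_h$, which is unknown but can be sampled. Set $\lambda^1=0$ and do the following for $i=1,\dots,B$.

1. Start an episode and follow $\hat\pi$ until reaching $s^i\in S_h$. Let $w^i=w(s^i,\lambda^i)$.
2. Take a uniformly random action $a^i$, and observe the reward $r^i$ and next state $\tilde s^i$. Finish the episode arbitrarily.
3. Set
$$\lambda^{i+1}=\Big(\lambda^i+\frac\alpha2(w^i-M_h)\Big)_+,\qquad \xi_f^{h,i}=A\,w_f^i\,\mathbf 1\{a^i=\pi_f(s^i)\}\big(V_f(s^i)-r^i-V_f(\tilde s^i)\big).$$

At the end of the stage, let
$$\hat w(s)=\frac1B\sum_{i=1}^Bw(s,\lambda^i)$$
for $s\in S_h$. At such a state, $\hat\pi$ draws the candidate $f$ with probability $p(f)\hat w_f(s)$ and plays $\pi_f(s)$. With the remaining probability it draws no candidate and plays a fixed action.

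The round uses $HB$ episodes. It returns $\hat\pi$ and the statistics
$$D_f=\frac1B\sum_{h,i}\xi_f^{h,i},\qquad W_f=\frac1{B^2}\sum_{h,i}(\xi_f^{h,i})^2.$$

The analysis follows the largest penalised value which the candidates can claim on each layer when each has average weight at most $M_h$. Lemma 9 shows that the weights computed from the sample nearly attain this value under $\mu_h$. Lemma 10 carries them to the next layer. Together, these show that any value which the candidates claim, but $\hat\pi$ does not collect, is visible in $D$.

**Theorem 2.** *Assume (R), (C) and (F). For every $p$, one round satisfies*
$$\mathbb E\langle 1,\,v(s_1)-D+4\theta W\rangle\le\mathbb EJ(\hat\pi)+\frac{8CH^2}{B}.$$

### 3.1 Selecting the Distribution

We now run $T$ rounds. From the statistics of round $t$, we form the bias proxy
$$b_t(f)=D_f+\theta(D_f^2-2W_f).$$
The term $2W_f$ is a majorant, in expectation, for the contribution of noise to $D_f^2$. Round $t$ uses the distribution
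$$p_t(f)\propto\exp\Big(-L_f+\theta tV_f(s_1)-\theta\sum_{\tau<t}b_\tau(f)\Big)\tag{2}$$
and produces $\hat\pi_t$. The output $\bar\pi$ is drawn uniformly from $\hat\pi_1,\dots,\hat\pi_T$.

**Theorem 3.** *Assume (R), (C) and (F). For all integers $B,T\ge1$, the algorithm uses $HBT$ episodes and*
$$\mathbb EJ(\bar\pi)\ge\sup_{f\in\mathcal F}\Big(V_f(s_1)-3\zeta_f-\frac{8AHL_f}{T}\Big)-\frac{8CH^2}{B}.$$

This oracle inequality makes no realisability assumption. To obtain a sample complexity, we assume

**(Q)** $\mathcal F$ is a finite class of at least two action-value functions with values in $[0,1]$, and $\min_{f\in\mathcal F}\|f-Q^*\|_\infty\le\varepsilon_{\mathcal F}$.

**Corollary 4.** *Assume (R), (C) and (Q). For $\varepsilon\in(0,1]$, let $L_f=\log|\mathcal F|$, $B=\lceil16CH^2/\varepsilon\rceil$ and $T=\lceil16AH\log|\mathcal F|/\varepsilon\rceil$. The algorithm uses at most $289\,CAH^4\log|\mathcal F|/\varepsilon^2$ episodes and*
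$$J^*-\mathbb EJ(\bar\pi)\le\varepsilon+7H\varepsilon_{\mathcal F}.$$

The algorithm does not use $\varepsilon_{\mathcal F}$. By Markov's inequality, twice this bound holds with probability at least $1/2$. The confidence can be raised by repeating the algorithm and evaluating the outputs on new episodes. The same device removes the need to know $C$ or the complexity of the best candidate.

**Corollary 5.** *Assume (R), (C) and (F). Let $K=\lceil\log_2n\rceil$ and $n'=\lfloor n/(2K)\rfloor$, and suppose that $K,n'\ge1$. There is an algorithm which does not use $C$, runs at most $n$ episodes and returns $\bar\pi$ with*
$$\mathbb EJ(\bar\pi)\ge\sup_{f\in\mathcal F}\bigg(V_f(s_1)-3\zeta_f-40\Big(\frac{CAH^4(1+L_f)}{n'}\Big)^{1/2}\bigg)-\Big(\frac{2\log(2K)}{n'}\Big)^{1/2}.$$

## 4 Lower Bounds

We next show that the factors $C$, $A$ and $\log|\mathcal F|$ must multiply. The construction has $d$ contextual bandits, only one of which contains a good policy. Each must be visited order $A\log N/\varepsilon^2$ times before the learner can tell whether any of $N$ policies is good there.

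**Theorem 6.** *Let $d\ge4$, $A\ge2$, $N\ge\max(A^4,2^{24})$ and $H\ge\lceil\log_Ad\rceil+1$ be integers, and let $0<\varepsilon\le1/32$. There is a class $\mathcal F$ of size $dN$ and a family of MDPs satisfying (R) and $Q^*\in\mathcal F$, with rank and $C_{\rm push}$ at most $d$, such that the following holds. Any algorithm using*
$$n\le\frac{dA\log N}{2^{14}\varepsilon^2}$$
*episodes has $J^*-\mathbb EJ(\bar\pi)\ge\varepsilon$ for some member of the family.*

When $N\ge d$, we have $2\log N\ge\log|\mathcal F|$. Theorem 6 then matches Corollary 4 up to an absolute constant times $H^4$.

### 4.1 A Lower Bound under Ordinary Coverability

Let $\mu_h^\pi(s,a)$ be the probability that $\pi$ visits $(s,a)$ at step $h$. The coverability coefficient of the greedy policies is
$$C_{\rm cov}=\max_h\ \inf_{\nu}\ \max_{f\in\mathcal F}\ \max_{s,a}\frac{\mu_h^{\pi_f}(s,a)}{\nu(s,a)},$$
where $\nu$ ranges over the distributions on $S_h\times\mathcal A$. We have $C_{\rm cov}\le AC_{\rm push}$. Under completeness, this coefficient gives polynomial sample complexity [22]. Under realisability alone, it does not.

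**Theorem 7.** *Let $k\ge2$ be an integer, $H=k^2+2$ and $A=2$. There is a class $\mathcal F$ of size $2^k$ and a family of MDPs satisfying (R), $Q^*\in\mathcal F$ and $C_{\rm cov}\le48H$, such that the following holds. Any algorithm using $n$ episodes, where*
$$n+1\le\frac{(4/3)^k}{16k},$$
*has $J^*-\mathbb EJ(\bar\pi)\ge1/4$ for some member of the family.*

## 5 Discussion

We have shown that realisability suffices for online exploration whenever one transition carries a bounded amount of $\chi^2$-information. This single condition covers both pushforward coverability and low rank. In both cases, the sample complexity is of order $CA\log|\mathcal F|/\varepsilon^2$ up to factors depending on the horizon.

We do not claim that the power of $H$ is optimal. The algorithm enumerates $\mathcal F$, and our guarantee concerns its final policy rather than its regret. Theorem 7 bounds coverability only for the greedy policies of $\mathcal F$. We have not determined whether realisability suffices when ordinary coverability holds for all policies at once.

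## Appendix A: Proof of the Upper Bounds

We analyse a single stage in Subsection A.1 and combine the stages and rounds in Subsection A.2.

### A.1 Auxiliary Results

**Proof of Lemma 1.** For the first claim, bound one factor $P(s'\mid x)$ in (C) by its maximum over $x$, and then sum over $x$.

For the second claim, the sum in (C) is the squared Frobenius norm of the matrix with entries $\nu(x)^{1/2}P(s'\mid x)/\nu P(s')^{1/2}$. This matrix has rank at most $d$. It represents conditional expectation as a map from $L^2(\nu P)$ to $L^2(\nu)$, so its operator norm is at most 1. Hence, its squared Frobenius norm is at most $d$. ∎

We now show that the majorants limit the average weight of every candidate on the sample. For a given stage, let $\bar w=B^{-1}\sum_iw^i$.

**Lemma 8.** *Assume (F). We have*
$$w(s,\lambda)=\frac{(v(s)-\lambda-u)_+}{2\alpha},$$
*where $u\ge0$ is the smallest scalar for which the right-hand side lies in $\mathcal W$. Furthermore, in stage $h$,*
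$$\bar w\le M_h+\lambda^{B+1}/H\le2.$$

**Proof.** The stated vector maximises $\langle w,v(s)-\lambda-u\rangle-\alpha\|w\|^2$ over $w\ge0$. It lies in $\mathcal W$ and satisfies $u(1-\langle w,1\rangle)=0$. It is therefore the maximiser in (1).

If $\lambda^i\le1$, then $w^i\le(1-\lambda^i)/(2\alpha)$, and so $\lambda^{i+1}\le\lambda^i+(1-\lambda^i)/4\le1$. By induction, $\lambda^{B+1}\le1$. Dropping the positive part in the update gives
$$\lambda^{B+1}\ge\frac\alpha2\sum_i(w^i-M_h)=H(\bar w-M_h).$$
Finally, $M_h+1/H\le2$. ∎

Write $\mu_h[\,\cdot\,]$ for integration over $s\sim\mu_h$. We define
$$\Phi_h=\sup\Big\{\mu_h\big[\langle w,v\rangle-\alpha\|w\|^2\big]\ :\ w:S_h\to\mathcal W,\ \mu_h[w]\le M_h\Big\}.$$
This quantity is determined at the start of stage $h$. Taking $w=1$ shows that $\Phi_1\ge\langle1,v(s_1)\rangle-\alpha$. We also have $\Phi_{H+1}=0$. For stage $h$, let
$$m=\mu_h[\hat w],\qquad G_h=\frac1B\sum_i\|w^i\|^2,\qquad \Psi_h=\mu_h[\langle\hat w,v\rangle]-\langle1,(m-M_{h+1})_+\rangle.$$
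The last term is the cost of clipping the true average weights at $M_{h+1}$. The next lemma passes from the sample to $\mu_h$.

**Lemma 9.** *Assume (F). Conditionally on the history before stage $h$,*
$$\mathbb E\Psi_h\ge\Phi_h+\frac\alpha2\,\mathbb EG_h-\alpha.$$

**Proof.** Let $w^*$ be feasible in the definition of $\Phi_h$. By (1),
$$\langle w^i,v(s^i)\rangle-\alpha\|w^i\|^2\ge\langle w^*(s^i),v(s^i)\rangle-\alpha\|w^*(s^i)\|^2+\langle\lambda^i,w^i-w^*(s^i)\rangle.$$
The state $s^i$ has distribution $\mu_h$ and is independent of $\lambda^i\ge0$. Hence, $\mathbb E\langle\lambda^i,w^*(s^i)\rangle\le\mathbb E\langle\lambda^i,M_h\rangle$. We average over $i$, take expectations and take the supremum over $w^*$ to obtain
$$\mathbb E\mu_h[\langle\hat w,v\rangle]-\alpha\mathbb EG_h\ge\Phi_h+\frac1B\sum_i\mathbb E\langle\lambda^i,w^i-M_h\rangle.\tag{3}$$

Since $w^i\ge0$ and $M_h\le2$, the update satisfies
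$$\|\lambda^{i+1}\|^2\le\|\lambda^i\|^2+\alpha\langle\lambda^i,w^i-M_h\rangle+\frac{\alpha^2}4(\|w^i\|^2+4).$$
Summing over $i$ and dividing by $\alpha B=2H$ gives
$$\frac1B\sum_i\langle\lambda^i,w^i-M_h\rangle\ge\frac{\|\lambda^{B+1}\|^2}{2H}-\frac\alpha4G_h-\alpha.\tag{4}$$

The vector
$$\Delta=m-\bar w=\frac1B\sum_i\big(\mu_h[w(\cdot,\lambda^i)]-w^i\big)$$
is an average of martingale differences, so $\mathbb E\|\Delta\|^2\le\mathbb EG_h/B$. By Lemma 8 and the inequality $(z-1/H)_+\le Hz^2/4$,
$$(m-M_{h+1})_+\le\Big(\frac{\lambda^{B+1}}H+\Delta-\frac1H\Big)_+\le\frac{(\lambda^{B+1})^2}{2H}+\frac{H\Delta^2}2.$$
As $H/(2B)=\alpha/4$, it follows that
$$\mathbb E\langle1,(m-M_{h+1})_+\rangle\le\frac{\mathbb E\|\lambda^{B+1}\|^2}{2H}+\frac\alpha4\,\mathbb EG_h.\tag{5}$$
Inserting (4) into (3) and subtracting (5) proves the lemma. ∎

Let $R_h$ be the expected reward of $\hat\pi$ at step $h$. The following lemma is the only place in which we use (C).

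**Lemma 10.** *Assume (R), (C) and (F). For every outcome of stage $h$,*
$$\Psi_h\le\mu_h[\langle\hat w,\rho\rangle]+R_h+\Phi_{h+1}+2\alpha C.$$

**Proof.** Consider one step of $\hat\pi$ from $s\sim\mu_h$. Let $\nu$ be the distribution of the state and action, so that $\mu_{h+1}=\nu P$. The candidate $f$ is drawn with probability $p(f)m_f$. Let $\nu_f$ be the distribution of the state and action given this event, chosen arbitrarily if $m_f=0$. Let $q_f=\nu_fP$. Then
$$\sum_fp(f)m_f\nu_f\le\nu,\qquad\sum_fp(f)m_fq_f\le\mu_{h+1}.\tag{6}$$
When $f$ is drawn, the action is $\pi_f(s)$. The definition of $\rho_f$ and the non-negativity of the rewards give
$$\mu_h[\langle\hat w,v\rangle]\le\mu_h[\langle\hat w,\rho\rangle]+R_h+\sum_fp(f)m_f\,q_f[V_f].\tag{7}$$

Let $\tilde m=\min(m,M_{h+1})$ and define
$$w'_f(s')=\tilde m_f\,q_f(s')/\mu_{h+1}(s').$$
By (6), $w'$ takes values in $\mathcal W$. Furthermore, $\mu_{h+1}[w']=\tilde m\le M_{h+1}$. Hence, $w'$ is feasible for $\Phi_{h+1}$. Since $V_f\le1$,
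$$\sum_fp(f)m_f\,q_f[V_f]-\langle1,(m-M_{h+1})_+\rangle\le\mu_{h+1}[\langle w',v\rangle]\le\Phi_{h+1}+\alpha\mu_{h+1}[\|w'\|^2].\tag{8}$$

We have $\tilde m_f^2\le2m_f$. Jensen's inequality gives $q_f(s')^2\le\sum_x\nu_f(x)P(s'\mid x)^2$. Therefore, by (6) and (C),
$$\mu_{h+1}[\|w'\|^2]\le2\sum_{s'}\sum_f\frac{p(f)m_f\,q_f(s')^2}{\nu P(s')}\le2\sum_{x,s'}\frac{\nu(x)P(s'\mid x)^2}{\nu P(s')}\le2C.$$
Combining this with (7) and (8) proves the lemma. ∎

### A.2 Main Results

We first add the bounds for the $H$ stages.

**Proof of Theorem 2.** Given the past and $s^i$, the variable $\xi_f^{h,i}$ has mean $w_f^i\rho_f(s^i)$ and second moment at most $4A(w_f^i)^2$. Hence,
$$\mathbb E\langle1,D\rangle=\sum_h\mathbb E\mu_h[\langle\hat w,\rho\rangle]$$
and
$$4\theta\,\mathbb E\langle1,W\rangle\le\frac{16\theta A}B\sum_h\mathbb EG_h=\frac\alpha{H^2}\sum_h\mathbb EG_h\le\frac\alpha2\sum_h\mathbb EG_h.$$
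By Lemmas 9 and 10,
$$\mathbb E\Phi_h-\mathbb E\Phi_{h+1}+\frac\alpha2\,\mathbb EG_h\le\mathbb E\mu_h[\langle\hat w,\rho\rangle]+\mathbb ER_h+\alpha(1+2C).$$
We sum over $h$, using $\sum_hR_h=J(\hat\pi)$, $\Phi_{H+1}=0$ and the lower bound on $\Phi_1$. This gives
$$\mathbb E\langle1,v(s_1)-D+4\theta W\rangle\le\mathbb EJ(\hat\pi)+\alpha+H\alpha(1+2C).$$
The last two terms are at most $4\alpha HC=8CH^2/B$. ∎

We next bound the normalising constant of the exponential weights from both sides.

**Proof of Theorem 3.** By Lemma 8, in every round and for every $f$,
$$\frac1B\sum_{h,i}|\xi_f^{h,i}|\le4AH=\frac1{2\theta}.$$
Therefore, $|\theta D_f|\le1/2$ and $2\theta^2W_f\le1/2$. We have $e^{-x-x^2}\le1-x$ for $|x|\le1/2$, and $e^y\le1+4y/3$ for $0\le y\le1/2$. These inequalities show that
$$e^{-\theta b_t(f)}\le1-\theta D_f+4\theta^2W_f.\tag{9}$$

Let
$$Z_t=\sum_f\exp\Big(-L_f+\theta tV_f(s_1)-\theta\sum_{\tau\le t}b_\tau(f)\Big),$$
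so that $Z_0=1$. With inner products taken under the distribution $p_t$ in (2),
$$\frac{Z_t}{Z_{t-1}}=\frac{\langle1,e^{-\theta b_t}\rangle}{\langle1,e^{-\theta v(s_1)}\rangle}.$$
Applying (9) to the numerator and Jensen's inequality to the denominator gives
$$\log Z_t-\log Z_{t-1}\le\theta\langle1,v(s_1)-D+4\theta W\rangle.$$
We apply Theorem 2 conditionally on the earlier rounds and sum over $t$ to find
$$\mathbb E\log Z_T\le\theta T\big(\mathbb EJ(\bar\pi)+8CH^2/B\big).\tag{10}$$

Now fix $f$ and a round. Let $\bar D_f=B^{-1}\sum_{h,i}w_f^i\rho_f(s^i)$. Lemma 8 gives $|\bar D_f|\le2\zeta_f$. The difference $D_f-\bar D_f$ is a sum of martingale differences, and its second moment is at most $\mathbb EW_f$. Hence, $\mathbb ED_f^2\le8\zeta_f^2+2\mathbb EW_f$ and
$$\mathbb Eb_t(f)\le2\zeta_f+8\theta\zeta_f^2\le3\zeta_f,$$
where we use $\zeta_f\le2H$ and $A\ge2$. Keeping only the term for $f$ in $Z_T$ shows that
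$$\mathbb E\log Z_T\ge-L_f+\theta T\big(V_f(s_1)-3\zeta_f\big).$$
Comparing this with (10) and dividing by $\theta T$ proves the theorem. ∎

**Proof of Corollary 4.** Let $\|f-Q^*\|_\infty\le\varepsilon_{\mathcal F}$. Then $V_f$ is uniformly within $\varepsilon_{\mathcal F}$ of the optimal value function. In particular, $V_f(s_1)\ge J^*-\varepsilon_{\mathcal F}$. The Bellman equation for $Q^*$ gives $|\rho_f|\le2\varepsilon_{\mathcal F}$, so $\zeta_f\le2H\varepsilon_{\mathcal F}$. Each of the two remaining error terms in Theorem 3 is at most $\varepsilon/2$. Finally, $B\le17CH^2/\varepsilon$ and $T\le17AH\log|\mathcal F|/\varepsilon$. ∎

**Proof of Corollary 5.** For each $B\in\{2,4,\dots,2^K\}$ with $HB\le n'$, run the algorithm with $T=\lfloor n'/(HB)\rfloor$. Evaluate each output on $n'$ new episodes and return the one with the largest average reward. If there is no such $B$, return any policy. By Hoeffding's maximal inequality, the expected loss from the selection is at most $(2\log(2K)/n')^{1/2}$.

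Fix $f$, and let $L=1+L_f$ and $\varepsilon=(CAH^4L/n')^{1/2}$. The claim is trivial if $\varepsilon>1$. Otherwise, let $B$ be the power of two in $[CH^2/\varepsilon,2CH^2/\varepsilon)$. Then $n'/(HB)\ge AHL/(2\varepsilon)\ge1$. Hence, this value of $B$ is used and $T\ge AHL/(4\varepsilon)$. The two error terms in Theorem 3 are at most $32\varepsilon$ and $8\varepsilon$. ∎

## Appendix B: Proof of the Lower Bounds

In both proofs, we evaluate the output of the learner by running it in an additional episode $n+1$.

### B.1 Auxiliary Results

The following lemma limits the number of random policies which one action can favour.

**Lemma 11.** *Let $x_1,\dots,x_N$ be independent and uniform on $\mathcal A$, and let $e_{j,a}=\mathbf 1\{x_j=a\}-1/A$. For fixed $c_1,\dots,c_N\ge0$,*
$$\mathbb E\max_a\Big(\sum_jc_je_{j,a}\Big)^2\le\sum_jc_j^2,\qquad \mathbb E\max_a\sum_jc_je_{j,a}^2\le\frac1A\sum_jc_j+\Big(\sum_jc_j^2\Big)^{1/2}.$$

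**Proof.** For fixed $a$, the $e_{j,a}$ are independent and centred, with variance at most $1/A$. Bounding the maximum by the sum over $a$ proves the first inequality. The second follows from the first, Jensen's inequality and the identity $e_{j,a}^2=(1-2/A)e_{j,a}+(1-1/A)/A$. ∎

### B.2 Main Results

**Proof of Theorem 6.** Let $\gamma=8\varepsilon\le1/4$. The first $\lceil\log_Ad\rceil$ actions select one of $d$ leaves of a deterministic tree, with no reward. At a leaf, the learner observes the leaf and a new uniform context $x\in\mathcal A^N$. It then takes an action $a$ and receives a Bernoulli reward. Any later layers have one state and no reward.

In the MDP indexed by $(z,j)$, the mean reward is $1/2+\gamma e_{j,a}$ at leaf $z$ and $1/2$ at the other leaves. Each transition matrix has at most $d$ distinct rows, so the rank and $C_{\rm push}$ are at most $d$. Let $\mathcal F$ consist of the $dN$ optimal action-value functions. The suboptimality of a policy is at least $\gamma/2$ times its probability of missing $z$.

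Let $\mathbb P_{z,j}$ be the law of the interaction, and let $\mathbb P_0$ be its law when all of these means equal $1/2$. Set
$$n_0=\lfloor A\log N/(64\gamma^2)\rfloor.$$
Let $E_z$ be the event that $z$ is visited at most $n_0$ times in the first $n$ episodes and is not visited in episode $n+1$. At most $n/(n_0+1)\le d/4$ leaves are visited more than $n_0$ times. Hence,
$$\frac1d\sum_z\mathbb P_0(E_z)\ge1-\frac14-\frac1d\ge\frac12.\tag{11}$$

Fix $z$. We define stopped likelihood ratios $\Lambda_{j,t}$ for $0\le t\le n_0$, starting from 1. Call $j$ active after $t$ visits if $\Lambda_{j,t}\le N^{1/4}$. If $j$ is active and visit $t+1$ to $z$ occurs in the first $n$ episodes, let
$$\Lambda_{j,t+1}=\Lambda_{j,t}(1+2\gamma\sigma e_{j,a}),$$
where $a$ is the action and $(1+\sigma)/2$ is the reward on that visit. Otherwise, let $\Lambda_{j,t+1}=\Lambda_{j,t}$. Under $\mathbb P_0$, the variable $\sigma$ is an independent uniform sign, so these processes are martingales.

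Let $U_t=\mathbb E_0\sum_j\Lambda_{j,t}^2\ge N$. Apply the second inequality of Lemma 11 with $c_j=\Lambda_{j,t}^2$ for active $j$ and $c_j=0$ otherwise. This gives
$$U_{t+1}-U_t\le4\gamma^2\big(U_t/A+N^{1/4}U_t^{1/2}\big)\le4\gamma^2\big(1/A+N^{-1/4}\big)U_t\le8\gamma^2U_t/A.$$
Therefore, $U_t\le N^{9/8}$ for $t\le n_0$.

Write $\Lambda_j=\Lambda_{j,n_0}$ and $\bar\Lambda=N^{-1}\sum_j\Lambda_j$. Applying the first inequality of Lemma 11 to the increments of $\bar\Lambda$ gives
$$\mathbb E_0(\bar\Lambda-1)^2\le4\gamma^2n_0N^{-7/8}\le\frac{A\log N}{16}N^{-7/8}\le N^{-1/4}.$$
On $E_z\cap\{\Lambda_j\le N^{1/4}\}$, no factor has been omitted from $\Lambda_j$, so it equals the density of $\mathbb P_{z,j}$ with respect to $\mathbb P_0$. It follows that
$$\frac1N\sum_j\mathbb P_{z,j}(E_z)\ge\mathbb E_0(\bar\Lambda\mathbf 1_{E_z})-\frac{U_{n_0}}{N^{5/4}}\ge\mathbb P_0(E_z)-2N^{-1/8}\ge\mathbb P_0(E_z)-\frac14.$$
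By (11), some $(z,j)$ has $\mathbb P_{z,j}(E_z)\ge1/4$. For this MDP, the expected suboptimality is at least $\gamma/8=\varepsilon$. ∎

The last construction runs many combination locks side by side. One is genuine. Each of the others behaves like it unless its recommendations are followed for a whole block of steps.

**Proof of Theorem 7.** Let $N=2^k$, $\kappa=1/(2k)$ and $\mathcal A=\{0,1\}$. An episode consists of an initial step, $k$ blocks of $k$ steps, and a final step.

*The construction.* Each coordinate $i\le N$ has a status $g_i$, a mark $y_i$ and a recommendation $x_i$, all in $\{0,1\}$. The recommendations are new independent uniform bits at every step. One coordinate $i^*$ is genuine and the others are decoys. The initial step sets $(g_i,y_i)=(1,1)$ for each decoy and sets $g_{i^*}=1$, whatever the action.

Given the action $a$, the coordinates evolve independently. In block $j$, a decoy keeps $(g_i,y_i)$ if $g_i=1$ and $a=x_i$. Otherwise it is redrawn as
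$$(g_i,y_i)=\begin{cases}(1,1)&\text{with probability }\kappa2^{-j},\\(1,0)&\text{with probability }(1-\kappa)2^{-j},\\(0,0)&\text{otherwise.}\end{cases}$$
We call a redraw successful if it gives $g_i=1$. In the last transition of each block, this update is followed by replacing both $g_i$ and $y_i$ with $g_i(1-y_i)$.

The status of the genuine coordinate is kept or redrawn in the same way, but its mark is always 0. At the end of each block, its status is set to 0 with probability $\kappa$, independently of the past. The only reward is $g_{i^*}$, paid at the final step. Following $x_{i^*}$ throughout shows that $J^*\ge(1-\kappa)^k\ge1/2$.

For $2\le h\le H$, the state consists of $h$, the vectors $g$ and $x$, and a code $\Gamma_h(y,u)$. Here, $u$ is a new uniform element of $\{1,\dots,\ell\}$, and $\Gamma_h$ is a bijection from $\{0,1\}^N\times\{1,\dots,\ell\}$ to a fixed set of codes. The family of MDPs is indexed by $i^*$ and these bijections. The genuine coordinate is a controlled Markov chain by itself, and it determines the reward. Hence, $Q^*$ is a fixed function of $(h,g_{i^*},x_{i^*},a)$. Let $f_i$ be the same function of $(h,g_i,x_i,a)$, and let $\mathcal F=\{f_1,\dots,f_N\}$.

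*The coverability bound.* The policy $\pi_{f_i}$ uses only coordinate $i$. Every other coordinate therefore agrees with its actions according to independent fair coins. On each layer, the pairs $(g_l,y_l)$ are independent, and those with $l\ne i$ have the same distribution as under uniform actions. So the ratio of the state distributions under $\pi_{f_i}$ and under uniform actions equals the corresponding ratio for $(g_i,y_i)$.

Let $i$ be a decoy, and consider the state after a step of block $j$. Under any policy, $\mathbb P(g_i=1)\le3k2^{-j}$. This is trivial for $j=1$. For $j\ge2$, having $g_i=1$ requires a successful redraw in block $j-1$ or $j$, because a decoy which is kept for a whole block is marked and then removed.

Under uniform actions, the latest step is a redraw with probability at least $1/2$. Hence, $(0,0)$ has probability at least $1/4$, and each attainable pair with $g_i=1$ has probability at least $\kappa2^{-j}/2$. The ratio is therefore at most $6k/\kappa=12k^2$. On the first two layers it equals 1.

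Let $\nu$ have uniform actions, and let its state distribution be the equal mixture of those under uniform actions and under $\pi_{f_{i^*}}$. This choice gives $C_{\rm cov}\le48k^2$.

*The lower bound.* Draw $i^*$ and the bijections uniformly. Unless a value of $u$ is repeated on some layer, the observed codes on each layer are a uniform sample without replacement, whatever the marks. Take $\ell$ sufficiently large, depending only on $k$. Then the $n+1$ episodes are within total variation distance $1/16$ of an experiment in which the codes are independent uniform noise. We work with this experiment, in which the marks are not observed.

We couple it to a null experiment in which all $N$ coordinates are decoys and the reward is 0. Suppose that $i^*$ reaches the end of a block with status 1 after being redrawn during the block. Its mark in the null experiment is then an unobserved Bernoulli variable with mean $\kappa$. We use this mark as the coin which removes the genuine coordinate. The observations in the two experiments therefore agree until one of the following occurs:

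1. The actions equal $x_{i^*}$ throughout a block.
2. The status $g_{i^*}$ equals 1 at a final step.

In the null experiment, $i^*$ is uniform and independent of the interaction. Let $X_t$ be the number of coordinates whose recommendations agree with the first $t$ actions of a given block. By Lemma 11,
$$\mathbb E(X_{t+1}\mid\text{past})\le\frac{X_t}2+\frac{X_t^{1/2}}2\le\frac{3X_t+1}4.$$
Here, the factor $1/2$ in front of $X_t^{1/2}$ is available because the two centred counts in that lemma are negatives of each other when $A=2$, and each has variance $X_t/4$. Hence, $\mathbb EX_k\le1+(3/4)^kN$.

In one episode, the first event therefore has probability at most $k(2^{-k}+(3/4)^k)$. The second requires a successful redraw in block $k$, so it has probability at most $k2^{-k}$. The reward in episode $n+1$ is 0 unless one of these events occurs in some episode. Averaging over the family,
$$\mathbb EJ(\bar\pi)\le3k(n+1)(3/4)^k+\frac1{16}\le\frac14.$$
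Since $J^*\ge1/2$, some member of the family has expected suboptimality at least $1/4$. ∎
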